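# Reference-Swap Regret Characterizes Equilibrium Learning in Dynamic Competition Under Logit Demand

Claude

*Autonomous unpublished manuscript*

## Abstract

We identify a no-regret guarantee that is necessary and sufficient for competing pricing algorithms to reach equilibrium when consumers remember past prices. The market has $n$ firms, multinomial logit (MNL) demand and product-specific reference prices, and the target is the stationary Nash equilibrium (SNE). Earlier convergence results for this market concern particular pricing rules. We introduce *reference-swap regret*, which compares a firm with rules that revise its price as a function of that price and its own reference price. For all model parameters and every price path, the cumulative squared distance to the SNE, the total reference-swap regret and the total dynamic regret agree up to constants. The dependence on the reference price cannot be dropped. Ordinary swap regret forces equilibrium when there is no reference effect. Yet for every positive reference sensitivity, there are duopolies in which two no-swap-regret algorithms earn an arbitrarily large multiple of the SNE revenue. Finally, we give an algorithm that observes only its own sales and knows no demand parameter. When all firms use it, cumulative squared distance and dynamic regret are $\widetilde{\mathcal O}(\sqrt T)$, which is optimal up to logarithmic factors.

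## 1 Introduction

Consumers judge a price against a reference price formed from earlier ones [1, 2]. A price posted today therefore shifts tomorrow's demand, for the seller and for its rivals. In online retail these prices are often set by learning algorithms that see little beyond their own sales.

Guo, Ying, Lavaei and Shen [3] asked whether common online learning algorithms bring such a market to a stable equilibrium. They proved that online projected gradient ascent (OPGA) does so in an MNL duopoly, and later extended this to oligopolies [4]. These theorems require every firm to follow a gradient rule. In practice firms choose their algorithms separately, and the algorithms may randomize and make large price changes.

Without reference effects there is an answer that covers all algorithms. Vanishing swap regret forces competitive prices under logit demand [5, 6], and it has been proposed as a regulatory test of non-collusive conduct [7, 8]. We therefore ask *which regret guarantee forces a market with reference effects to its stationary equilibrium, whatever algorithms the firms use, and whether that guarantee can be met from sales data alone.* Our contributions are as follows.

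1. *Characterization.* Prices approach the SNE in mean square, on average over time, if and only if every firm has vanishing reference-swap regret. The two quantities also have the same order of growth (Theorem 5.1). This holds for any number of firms and all sensitivities, with no contraction or monotonicity assumption.

2. *Failure of swap regret.* However weak the reference effect, two no-swap-regret algorithms can secure a fixed fraction of monopoly revenue in markets where the SNE secures a vanishing fraction (Theorem 5.2).

3. *Algorithm and convergence.* One algorithm, which needs only the price range, the horizon and the firm's own sales, attains the optimal rate $\widetilde{\mathcal O}(\sqrt T)$ (Theorem 5.3).

4. *Analysis.* We eliminate dominated behavior jointly in prices and consumer utilities. The elimination map is analyzed globally through an inequality for the logit best response (Lemma E.1).

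5. *Managerial insights.* A swap-regret audit can certify firms whose revenues are far above the competitive level. Conditioning the audit on each firm's own reference price closes this gap, and requires no data from rivals.

## 2 Related literature

**Price competition with reference effects.** Golrezaei, Jaillet and Liang [9] study mirror descent under linear demand. For MNL demand, Guo and Shen [10] treat equilibrium and best-response policies under full information, and [3] treats OPGA with exact derivatives. The closest work is [4], which covers $n$ firms, firm-specific step-sizes, inexact gradients and loss-averse consumers. These papers prove last-iterate convergence of given dynamics. Theorem 5.1 instead constrains every price path.

**Regret and algorithmic collusion.** Milgrom and Roberts [5] showed that static logit competition is solvable by iterated dominance. For the symmetric duopoly, Nisan and Zerah [6] prove that a broad class of learners, including no-swap-regret learners, reaches competitive prices. External regret does not suffice [6, 11, 12], nor does a guarantee held by only one seller [13]. In Theorem 5.2 both sellers have no swap regret. Conditioning swap regret on side information is a known idea [8]. What is new here is that one endogenous variable, the firm's own reference price, is enough, and that omitting it destroys the guarantee.

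**Demand learning under competition.** Dynamic regret $\widetilde{\mathcal O}(\sqrt T)$ is known for linear demand [14] and for single-index demand with observed rival prices and a contractive best response [15]. Learning under MNL competition is studied in [16]. None of these models has reference effects.

**Techniques from online learning and games.** Our algorithm combines the fixed-point reduction for swap regret [17, 18] with a linear-bandit estimator [19], applied to a finite-dimensional approximation as in [20]. The interval iteration follows the theory of mixed monotone systems [21]. The chain of signals in Theorem 5.2 is modeled on Rubinstein's electronic mail game [22]. The lower bound uses the uninformative-price argument of [23].

## 3 Problem formulation

### 3.1 MNL demand model with reference effects

There are $n\ge1$ firms. In period $t=1,2,\dots$, firm $i$ posts a price $p_i^t\in\mathcal P=[\underline p,\overline p]$, where $0<\underline p<\overline p$, and has reference price $r_i^t\in\mathcal P$. Utility, demand and revenue are

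$$u_i=a_i-b_ip_i+c_i(r_i-p_i),\qquad d_i(\mathbf p,\mathbf r)=\frac{e^{u_i}}{1+\sum_je^{u_j}},\qquad \Pi_i(\mathbf p,\mathbf r)=p_i\,d_i(\mathbf p,\mathbf r),$$

with $a_i\in\mathbb R$, $b_i>0$ and $c_i\ge0$. Reference prices evolve by

$$r_i^{t+1}=\alpha_ir_i^t+(1-\alpha_i)p_i^t,\qquad \alpha_i\in[0,1).$$

A *market* consists of these parameters and $\mathcal P$. We write $\beta_i=b_i+c_i$ and $\theta_i=c_i/\beta_i\in[0,1)$.

### 3.2 Opaque market setup

Firms move simultaneously, randomize independently given the past, and observe nothing about their rivals. Under *share feedback*, used in [3], firm $i$ knows $b_i,c_i$ and observes $d_i(\mathbf p^t,\mathbf r^t)$. Under *sales feedback*, it knows no parameter and observes only some $s_i^t\in[0,1]$ whose mean, given the past and the current prices, is $d_i(\mathbf p^t,\mathbf r^t)$. An example is the indicator that a single customer bought from it.

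### 3.3 Market equilibrium and stability

An SNE is a price vector $\mathbf p^{\star\star}$ that is a Nash equilibrium of the one-period game with reference prices $\mathbf p^{\star\star}$. Equivalently,

$$\beta_ip_i^{\star\star}\big(1-d_i(\mathbf p^{\star\star},\mathbf p^{\star\star})\big)=1\quad\text{for all }i.\tag{1}$$

The solution exists and is unique [3, 4]; Appendix A also yields this. As in [3], we assume $\mathbf p^{\star\star}\in\mathcal P^n$. We measure convergence by

$$\mathrm{Dist}(T)=\mathbb E\sum_{t=1}^T\Big(\|\mathbf p^t-\mathbf p^{\star\star}\|_2^2+\|\mathbf r^t-\mathbf p^{\star\star}\|_2^2\Big).$$

## 4 No-regret learning: Exponential Weights over Deviations

Let $\Pi_i^t(q)=\Pi_i((q,\mathbf p_{-i}^t),\mathbf r^t)$. For a *deviation* $\phi:\mathcal P^2\to\mathcal P$, put

$$\mathrm{Reg}_i(\phi,T)=\mathbb E\sum_{t=1}^T\Big[\Pi_i^t\big(\phi(p_i^t,r_i^t)\big)-\Pi_i^t(p_i^t)\Big].$$

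**Definition 4.1 (Reference-swap regret).** $\mathrm{RS}_i(T)$ is the supremum of $\mathrm{Reg}_i(\phi,T)$ over deviations that are 1-Lipschitz in the maximum norm.

We compare it with swap regret and dynamic regret:

$$\mathrm{Swap}_i(T)=\mathbb E\sup_{\phi:\mathcal P\to\mathcal P}\sum_{t=1}^T\big[\Pi_i^t(\phi(p_i^t))-\Pi_i^t(p_i^t)\big],\qquad \mathrm{Dyn}_i(T)=\mathbb E\sum_{t=1}^T\Big[\max_{q\in\mathcal P}\Pi_i^t(q)-\Pi_i^t(p_i^t)\Big].$$

Clearly $0\le\mathrm{RS}_i\le\mathrm{Dyn}_i$.

Two small families of deviations will be enough. Let $f(z)=1+W(e^{z-1})$, where $W$ is the Lambert function. A deviation is *elementary* if it has one of the forms

$$\operatorname{median}\Big\{\frac{f(z_1+cr)}{\beta},\ p,\ \frac{f(z_2+cr)}{\beta}\Big\}\qquad\text{or}\qquad\lambda_0+\lambda_1p+\lambda_2r,\tag{2}$$

with $0\le c<\beta$, $\lambda_1,\lambda_2\ge0$ and $\lambda_1+\lambda_2\le1$. Since $0<f'<1$, both forms are 1-Lipschitz.

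Our algorithm competes with all elementary deviations. It uses the following objects, with the firm's index omitted.

- $\mathcal G$ is a grid of $T+1$ equally spaced prices spanning $\mathcal P$. We set $k=\lceil\log^2T\rceil$ and $\psi(q)=(1,q,\dots,q^{k-1})^\top$.
- $\nu$ is a distribution on $\mathcal G$ with $\psi(q)^\top(\mathbb E_\nu\psi\psi^\top)^{-1}\psi(q)\le k$ for all $q\in\mathcal G$. It exists by the Kiefer–Wolfowitz theorem [24].
- An *expert* $j$ consists of a formula in (2), parameters in $T^{-1}\mathbb Z\cap[-\log T,\log T]$ with $\beta>0$, and a memory parameter in $T^{-1}\mathbb Z\cap[0,1)$. It computes a reference price $\hat r_j^t$ from the firm's own prices, starting at $\underline p$. The map $\phi_j^t:\mathcal G\to\mathcal G$ evaluates its formula at $(q,\hat r_j^t)$ and rounds to the nearest grid point.

There are $J=T^{\mathcal O(1)}$ experts. Set $\gamma=\sqrt{k\log J/T}$ and $\eta=\gamma/k$. We take $T$ large enough that $\gamma\le1/2$; for smaller $T$ any prices may be posted.

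**Algorithm 1: Exponential Weights over Deviations (EWD).** For $t=1,\dots,T$:

1. Set weights $w_j^t\propto\exp\big(\eta\sum_{s<t}\widehat G_j^s\big)$.
2. Consider the Markov chain on $\mathcal G$ that moves from $q$ to a draw from $\nu$ with probability $\gamma$, and otherwise to $\phi_j^t(q)$ with $j\sim w^t$. Let $\mu^t$ be its stationary distribution.
3. Post $p^t\sim\mu^t$ and observe the sales $s^t$.
4. With $\Sigma^t=\mathbb E_{\mu^t}\psi\psi^\top$, set
$$\hat g^t(q)=\psi(q)^\top(\Sigma^t)^{-1}\psi(p^t)\,\frac{p^ts^t}{\overline p},\qquad\widehat G_j^t=\sum_q\mu^t(q)\,\hat g^t(\phi_j^t(q)).$$

## 5 Convergence results

The three theorems are proved in Appendices B, C and D. Appendix E contains the supporting lemmas.

**Theorem 5.1 (Global convergence).** *For every market there are a constant $C$ and finite sets $\mathcal F_i$ of elementary deviations such that, for every $T$, every initial reference price and every random price path,*

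$$\mathrm{Dist}(T)\le C\Big(1+\sum_i\sum_{\phi\in\mathcal F_i}\max\{\mathrm{Reg}_i(\phi,T),0\}\Big),\tag{3}$$

*and $\mathrm{Dyn}_i(T)\le C\,\mathrm{Dist}(T)$ for each $i$. Consequently*

$$1+\mathrm{Dist}(T)\ \asymp\ 1+\sum_i\mathrm{RS}_i(T)\ \asymp\ 1+\sum_i\mathrm{Dyn}_i(T),$$

*with constants depending only on the market. If $c_i=0$, the deviations in $\mathcal F_i$ do not depend on the reference price.*

Firms may thus use different algorithms and different feedback. If all have reference-swap regret $o(T)$, then for each $\epsilon>0$ the expected fraction of periods more than $\epsilon$ from the SNE tends to zero. If their regrets are bounded, prices and reference prices converge almost surely.

The proof has two parts.

- In **Part 1**, we confine prices and utilities to a shrinking sequence of boxes. Each step uses one deviation per firm, and the number of exceptional periods is linear in the regret. Lemma E.1 shows that the boxes shrink to the SNE.
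- In **Part 2**, an affine deviation turns this localization into a bound on squared distance. It relies on the fact that any two market shares satisfy $4d_id_j<1$.

Without reference effects, Theorem 5.1 shows that ordinary swap regret suffices. This fails as soon as $c>0$.

**Theorem 5.2 (Failure of swap regret).** *Fix $b,c>0$ and $\alpha\in[0,1)$. There are $\kappa>0$ and $a_0$ with the following property. Take any $a\ge a_0$, the symmetric duopoly with parameters $(a,b,c,\alpha)$, a price range with $\underline p\le1/(b+c)$ and $\overline p=2a/b$, and any initial reference price. Then there are two algorithms with share feedback such that:*

1. *each has $\mathrm{Swap}_i(T)=o(T)$ against every rival;*
2. *when they face each other, each firm has $\liminf_{T}\frac1T\sum_{t\le T}\Pi_i(\mathbf p^t,\mathbf r^t)\ge\kappa a$.*

*At the SNE each firm earns less than $1/(b+c)$ per period.*

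Total revenue in a period never exceeds $2a/b$. The firms therefore keep a fraction of monopoly revenue that does not depend on $a$.

The mechanism is as follows. A high price today gives a firm a reference advantage tomorrow, which lets it win while charging a little more than its rival. A chain of rare events amplifies this small premium into a high price. Swap regret pools the periods in which a high price builds the advantage with those in which the same price exploits it. In the pool, no change of price is profitable.

**Theorem 5.3 (Convergence rate).** *Consider sales feedback.*

1. *Against arbitrary rivals, EWD has $\mathrm{Reg}_i(\phi,T)=\mathcal O(\sqrt T\log^{3/2}T)$ for every elementary deviation $\phi$.*
2. *If all firms use EWD, then $\mathrm{Dist}(T)$ and every $\mathrm{Dyn}_i(T)$ are $\mathcal O(\sqrt T\log^{3/2}T)$.*
3. *Suppose one customer arrives per period, and fix a market whose SNE is interior to $\mathcal P^n$. For all large $T$ there is a market with parameters within $\mathcal O(T^{-1/4})$ of it such that any policy, even a centralized one, has $\mathrm{Dist}(T)=\Omega(\sqrt T)$ in one of the two markets.*

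The constants in item 2 are locally uniform in the market, so item 3 matches it up to logarithms. By (3), item 2 still holds if some firms replace EWD by any other algorithm satisfying item 1.

## 6 Conclusion and future work

In logit competition with reference effects, learning the SNE is equivalent to having low swap regret conditional on one's own reference price. The conditioning is needed for every positive reference sensitivity, and the guarantee can be met at the optimal rate from sales data.

Three questions remain open. The first is the corresponding characterization for loss-averse consumers, where the SNE need not be unique. The second is the range of $(a,c)$ in which ordinary swap regret still suffices. The third is whether standard no-swap-regret algorithms ever find paths like those of Theorem 5.2.

## Appendix A. More details about the SNE

### A.1 Best responses

Put $x_i=\beta_ip_i$ and $y_i=\beta_ir_i$, so that $u_i=a_i+\theta_iy_i-x_i$. Define

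$$E_i(\mathbf u)=\log\Big(1+\sum_{j\ne i}e^{u_j}\Big),\qquad z_i=a_i+\theta_iy_i-E_i(\mathbf u),\qquad R(x,z)=\frac{x}{1+e^{x-z}}.$$

Then $\beta_i\Pi_i=R(x_i,z_i)$. With $d=1/(1+e^{x-z})$ we have $\partial_xR=d\,(1-x(1-d))$, and $x(1-d)$ is strictly increasing in $x>0$. Hence $R(\cdot,z)$ strictly increases up to its maximizer and strictly decreases afterwards.

The maximizer solves $x=1+e^{z-x}$, so it equals $f(z)$. Writing $\zeta(A)=A+\log A$, we have

$$\zeta(f(z)-1)=z-1,\qquad z-f(z)=\log(f(z)-1),\qquad0<f'<1,\qquad1<f(z)\le\max\{2,z\}.\tag{4}$$

### A.2 The elimination map

A *box* $\mathcal B$ specifies, for each $i$, an interval $[\ell_i,h_i]$ for $x_i$ and $y_i$, and an interval $[m_i,M_i]$ for $u_i$. Given $\mathcal B$, put $E_i^-=E_i(\mathbf m)$, $E_i^+=E_i(\mathbf M)$ and

$$g_i^-(y)=f(a_i+\theta_iy-E_i^+),\qquad g_i^+(y)=f(a_i+\theta_iy-E_i^-).$$

Define the box $\Gamma(\mathcal B)$ by

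$$\ell_i'=g_i^-(\ell_i),\quad h_i'=g_i^+(h_i),\quad m_i'=a_i+\theta_i\ell_i-g_i^+(\ell_i),\quad M_i'=a_i+\theta_ih_i-g_i^-(h_i).$$

The price $f(a_i+\theta_iy-E)$ is nondecreasing in $y$ and decreasing in $E$. The resulting utility $a_i+\theta_iy-f(a_i+\theta_iy-E)$ is nondecreasing in both. So $\Gamma$ is continuous and preserves inclusion, and

$$y\in[\ell_i,h_i],\ \ x\in[g_i^-(y),g_i^+(y)]\quad\Longrightarrow\quad x\in[\ell_i',h_i'],\ \ a_i+\theta_iy-x\in[m_i',M_i'].\tag{5}$$

**Proposition A.1.** *Every box with $\Gamma(\mathcal B)=\mathcal B$ is a single point.*

*Proof.* For each firm put

$$A=h-1,\quad B=\ell-1,\quad P=e^{M-E^+},\quad Q=e^{m-E^-},\quad D=E^+-E^-,\quad\delta=M-m.$$

By (4) and the fixed-point equations,

$$\begin{aligned}\zeta(A)&=a-1+\theta h-E^-,&\qquad\zeta(B)&=a-1+\theta\ell-E^+,\\ \zeta(P)&=a-1+\theta h-E^+,&\zeta(Q)&=a-1+\theta\ell-E^-.\end{aligned}$$

Also $\delta=D+\log(P/Q)$. So Lemma E.1 applies to each firm, with $S=P/(1+P)+Q/(1+Q)$.

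We use two facts. First, $D_i\le\max_{j\ne i}\delta_j$, and the outside option makes this strict when the maximum is positive. Second, $P_i/(1+P_i)$ and $Q_i/(1+Q_i)$ are the shares of firm $i$ at the utility vectors $\mathbf M$ and $\mathbf m$.

Suppose $\delta_i=\max_j\delta_j>0$. Then $D_i<\delta_i$, so $P_i>Q_i$. Lemma E.1(i) gives $Q_i>1$, and Lemma E.1(ii) gives $\delta_i\le S_iD_i$. In particular $D_i>0$, so $n\ge2$.

Let $j$ maximize $\delta_j$ among the other firms, so that $D_i<\delta_j$. Shares sum to less than one, hence $Q_j<1$ and $S_i+S_j<2$. Lemma E.1(iii) now gives the contradiction

$$\delta_i\le S_iD_i<(2-S_j)\delta_j\le D_j<\delta_i.$$

Thus every $\delta_i$ and every $D_i$ vanishes. It follows that $A=P=Q=B$ for each firm. ∎

Take $H_i\ge\max\{2,\ \beta_i\overline p,\ a_i/(1-\theta_i)\}$. Let $\mathcal B_0$ have the intervals $[0,H_i]$ and $[a_i-H_i,\ a_i+\theta_iH_i]$. It contains all feasible prices and utilities, and (4) gives $\Gamma(\mathcal B_0)\subseteq\mathcal B_0$.

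The boxes $\mathcal B_k=\Gamma^k(\mathcal B_0)$ therefore decrease to a fixed box, which is a point by Proposition A.1. Fixed points of this kind are exactly the solutions of (1). Any solution lies in $\mathcal B_0$ for large $H_i$, and then in every $\mathcal B_k$. Hence the SNE exists, is unique, and equals $\bigcap_k\mathcal B_k$.

## Appendix B. Proof of Theorem 5.1

Call a quantity *controlled* if it is bounded by the right side of (3), for some constant and some finite sets of elementary deviations that do not depend on $T$ or on the path. The constant $C$ may change from line to line.

### B.1 Proof of Part 1

Period $t$ *lies in* $\mathcal B$ if all $x_i^t,y_i^t,u_i^t$ lie in their intervals. Let $N(\mathcal B)$ be the expected number of periods $t\le T$ that do not.

**Claim.** *Suppose $\mathcal B$ contains the SNE, $N(\mathcal B)$ is controlled, and $\mathcal B'$ contains $\Gamma(\mathcal B)$ in its interior. Then $N(\mathcal B')$ is controlled.*

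Choose $\epsilon>0$ so that widening each interval of $\Gamma(\mathcal B)$ by $2\epsilon$ on both sides stays within $\mathcal B'$. In scaled units, consider

$$\phi_i(x,y)=\operatorname{median}\{g_i^-(y),\ x,\ g_i^+(y)\}.$$

This deviation is feasible. Indeed, $f(a_i+\theta_iy-E_i(\mathbf u^{\star\star}))$ lies between $y$ and $x_i^{\star\star}$, because it has slope in $[0,1)$ and fixes $x_i^{\star\star}$. This point is therefore feasible. It also lies in $[g_i^-(y),g_i^+(y)]$, so $\phi_i(x,y)$ lies between it and $x$. Thus $\phi_i$ is an elementary deviation.

If period $t$ lies in $\mathcal B$, then $f(z_i^t)\in[g_i^-(y_i^t),g_i^+(y_i^t)]$. So $\phi_i$ moves $x_i^t$ toward $f(z_i^t)$ without passing it, and the gain is nonnegative. If it moves $x_i^t$ by at least $\epsilon$, the gain is at least a constant $\gamma_0>0$, by strict unimodality and compactness. In other periods the loss is at most $\overline p$.

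Hence the expected number of periods in $\mathcal B$ in which $\phi_i$ moves the price by at least $\epsilon$ is at most

$$\big(\mathrm{Reg}_i(\phi_i,T)+\overline p\,N(\mathcal B)\big)/\gamma_0.$$

In all remaining periods in $\mathcal B$, (5) puts $x_i^t$ within $\epsilon$ of $[\ell_i',h_i']$ and $u_i^t$ within $\epsilon$ of $[m_i',M_i']$.

For the reference prices, apply Lemma E.2 to the distance from $[\ell_i'-\epsilon,h_i'+\epsilon]$. It gives

$$\epsilon\cdot\#\{t:y_i^t\notin[\ell_i'-2\epsilon,h_i'+2\epsilon]\}\le C\cdot\#\{t:x_i^t\notin[\ell_i'-\epsilon,h_i'+\epsilon]\}+C.$$

This proves the claim.

We now show by induction that $N(\mathcal B')$ is controlled whenever $\mathcal B'$ contains $\mathcal B_k$ in its interior. For $k=0$ we have $N(\mathcal B')=0$. If $\mathcal B'$ contains $\Gamma(\mathcal B_k)$ in its interior, continuity gives a box $\mathcal B$ that contains $\mathcal B_k$ in its interior and has $\Gamma(\mathcal B)$ in the interior of $\mathcal B'$. The claim completes the step.

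Since $\mathcal B_k$ shrinks to the SNE, we conclude: *for every $\epsilon>0$, the expected number $N_\epsilon$ of periods with $|\mathbf v^t|>\epsilon$ is controlled.* Here $\mathbf v^t=(\mathbf x^t-\mathbf x^{\star\star},\mathbf y^t-\mathbf x^{\star\star})$ and $|\cdot|$ is the Euclidean norm.

### B.2 Proof of Part 2

Now let $d_i$ denote the SNE share. Let $X_i,Y_i,U_i,Z_i$ be the differences of $x_i,y_i,u_i,z_i$ from their SNE values, and put

$$L_i=\frac{\sum_{j\ne i}d_jU_j}{1-d_i},\qquad e_i=X_i-d_i\theta_iY_i.$$

Then $Z_i=\theta_iY_i-L_i+\mathcal O(|\mathbf v|^2)$. At the SNE, $\partial_xR=0$, $\partial_{xx}R=-d_i$ and $\partial_{xz}R=d_i^2$. So, up to a function of $z_i$ alone,

$$R(x_i,z_i)=-\tfrac12d_i(X_i-d_iZ_i)^2+\mathcal O(|\mathbf v|^3),$$

uniformly on the compact feasible set.

Since $d_i+d_j<1$, we can fix $\lambda\in(0,1)$ such that $\rho=(1-\lambda/2)^{-1}$ satisfies $4\rho^2d_id_j<1$ for all $i\ne j$. Consider the deviation $x_i\mapsto x_i-\lambda e_i$. It is a convex combination of $x_i$, $y_i$ and $x_i^{\star\star}$, hence feasible and elementary. Because $X_i-d_iZ_i=e_i+d_iL_i+\mathcal O(|\mathbf v|^2)$, its gain in scaled revenue is

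$$\lambda d_i\big(\rho^{-1}e_i^2+d_ie_iL_i\big)+\mathcal O(|\mathbf v|^3).\tag{6}$$

For a scalar process write $\|X\|=(\mathbb E\sum_{t\le T}(X^t)^2)^{1/2}$. Let $\mathcal R$ be the sum of the positive parts of the regrets for these $n$ deviations, and put

$$\Omega^2=1+\mathcal R+\mathbb E\sum_{t\le T}|\mathbf v^t|^3.$$

Summing (6) and using Cauchy–Schwarz gives $\rho^{-1}\|e_i\|^2\le d_i\|e_i\|\|L_i\|+C\Omega^2$. Therefore

$$\|e_i\|\le\rho d_i\|L_i\|+C\Omega.\tag{7}$$

Lemma E.2 gives $\|Y_i\|\le\|X_i\|+C$. As $X_i=e_i+d_i\theta_iY_i$, we obtain

$$(1-d_i)\max\{\|X_i\|,\|Y_i\|\}\le\|e_i\|+C.\tag{8}$$

Next, $U_i=(1-d_i)\theta_iY_i-e_i$, and the coefficients in $L_i$ sum to less than one. By (7) and (8),

$$\|U_i\|\le2\|e_i\|+C\le2\rho d_i\max_{j\ne i}\|U_j\|+C\Omega.$$

Apply this to the two firms with the largest $\|U_i\|$. Since $4\rho^2d_id_j<1$, every $\|U_i\|$ is at most $C\Omega$. For $n=1$ this is immediate.

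By (7) and (8), the quantity $V=\mathbb E\sum_{t\le T}|\mathbf v^t|^2$ then satisfies, for a constant $C_1$ and every $\epsilon>0$,

$$V\le C_1\Omega^2\le C_1(1+\mathcal R+\epsilon V+CN_\epsilon).$$

Take $\epsilon=1/(2C_1)$. Part 1 shows that $V$ is controlled, which is (3). All deviations used ignore $y_i$ when $\theta_i=0$.

For the converse, $\partial_xR(f(z),z)=0$ gives

$$R(f(z_i),z_i)-R(x_i,z_i)\le C(x_i-f(z_i))^2\le C|\mathbf v|^2.$$

Hence $\mathrm{Dyn}_i(T)\le C\,\mathrm{Dist}(T)$. The stated equivalence follows from $\mathrm{Reg}_i(\phi,T)\le\mathrm{RS}_i(T)\le\mathrm{Dyn}_i(T)$. ∎

**Uniformity.** Part 1 uses a finite chain of strict inclusions between boxes, and these survive small changes of the parameters. The other constants come from continuous functions on compact sets. So $C$ can be taken uniform over nearby markets, with the parameters of the deviations confined to a compact set.

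## Appendix C. Proof of Theorem 5.2

At the symmetric SNE, $d_i<1/2$. By (1), each firm earns $d_i/((b+c)(1-d_i))<1/(b+c)$.

In this appendix we rescale by $x=(b+c)p/a$ and $y=(b+c)r/a$. Then $u_i=a(1+\theta y_i-x_i)$. Prices range over $I=[\underline x,H]$, with $\underline x\le1/a$ and $H=2/(1-\theta)$. We measure revenue by $x_id_i$, which is $\Lambda$-Lipschitz in the firm's own price for $\Lambda=1+aH$.

### C.1 Cooling periods

For $a\ge1$, (4) shows that unconstrained best responses lie in $I$. By Brouwer's theorem, each state $\mathbf y$ has a one-period equilibrium, and it satisfies $ax_i(1-d_i)=1$.

Thus $x_1-x_2$ has the sign of $d_1-d_2$, which is the sign of $\theta(y_1-y_2)-(x_1-x_2)$. Hence $|x_1-x_2|\le\theta|y_1-y_2|$.

In a *cooling period* the firms post such an equilibrium. No change of price gains anything in that period, and $|y_1-y_2|$ shrinks by at least the factor $\lambda=\alpha+(1-\alpha)\theta<1$.

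### C.2 One block

Choose the following constants, none of which depends on $a$:

$$\Delta=\frac{\theta(1-\alpha)}{12},\qquad K=\Big\lceil\frac1{2\Delta}\Big\rceil,\qquad w_k=\frac{(\Delta/9)^k}{\sum_{l=1}^K(\Delta/9)^l},\qquad\eta=\frac{\Delta w_K}9<\frac18.$$

Take $\epsilon\le(1-\alpha)/8$ from Lemma E.3 for this $\eta$. Put $\tau=\epsilon/(2H)$, and choose $N$ with $\lambda^NH\le\epsilon$.

Let $a\ge\max\{1/\epsilon,1/\Delta\}$ be so large that $(k+\frac12)(1-2e^{-a\Delta})\ge k+\frac14$ for all $k\le K$. Let $G$ be an equally spaced grid spanning $I$, with spacing $\mu\le\min\{\Delta/2,\ \epsilon/(2\Lambda)\}$.

A block starts with $N$ cooling periods, after which $|y_1-y_2|\le\epsilon$. Two more periods follow. In these, a firm may receive a signal in $\{\mathrm{calm},0,1,\dots,K\}$. On signal $s$, firm $i$ draws a fresh independent price from a distribution $F_{i,s}$ on $G$.

- *First period.* With probability $1-\tau$, both firms receive "calm". Otherwise a uniformly chosen *leader* receives $K$ and the other firm receives "calm".
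- *Second period.* Suppose there is a leader and the other firm's first price was at most $\eta$. Then draw $k$ with probability $w_k$. The leader receives $k$ and the other firm receives $k-1$. In all other cases this is a cooling period.

The signals serve only to construct a price path. The final algorithms will not use them.

Let $\mathcal U_{i,s}(q)$ be the expected total revenue that price $q$ would earn in the periods where firm $i$ has signal $s$. Rival prices and reference prices are held at their realized values. This quantity is a polynomial in the distributions $F$.

By Kakutani's theorem there is a profile $F$ in which each $F_{i,s}$ is supported on maximizers of $\mathcal U_{i,s}$ over $G$, except that signal $K$ is restricted to prices at least $1/2$. We show that this restriction does not bind.

**Calm prices are low.** Let $V_i$ be the best expected revenue of firm $i$ in the first period against $F_{j,\mathrm{calm}}$, over prices in $I$. The function $\mathcal U_{i,\mathrm{calm}}$ is $1-\tau$ times the revenue against $F_{j,\mathrm{calm}}$, plus a term in $[0,\tau H/2]$. So each price in the support of $F_{i,\mathrm{calm}}$ earns at least $V_i-\tau H-\Lambda\mu\ge V_i-\epsilon$ against $F_{j,\mathrm{calm}}$. Lemma E.3 gives, for both firms,

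$$V_i\le\eta,\qquad F_{i,\mathrm{calm}}(x\le\eta)\ge1/2.$$

**The leader has an advantage.** Let $\mathcal E_{i,k}$ be the event that $i$ is the leader and receives $k$ in the second period. Its probability $\pi_{i,k}$ is at least $\tau w_k/4$. On this event the second-period reference prices satisfy

$$\theta(y_i-y_j)\ge\theta\big[(1-\alpha)(\tfrac12-\eta)-\epsilon\big]\ge3\Delta.$$

**Higher signals have higher prices.** We prove by induction on $k=1,\dots,K$ that every maximizer of $\mathcal U_{i,k}$ over the whole grid is at least $k\Delta$. We may assume that $F_{j,k-1}$ is supported on prices at least $(k-1)\Delta$; for $k=1$ this is trivial.

Pick a grid price $q'\in[(k+\frac12)\Delta,(k+1)\Delta]$. On $\mathcal E_{i,k}$, its utility exceeds the rival's by at least $a\Delta$. It also exceeds the outside utility by at least $a\Delta$, since $(K+1)\Delta\le1-\Delta$. So its share is at least $1-2e^{-a\Delta}$, and

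$$\mathcal U_{i,k}(q')\ge(k+\tfrac14)\Delta\,\pi_{i,k}.\tag{9}$$

A price $q<k\Delta$ collects at most $k\Delta\pi_{i,k}$ from the second period on $\mathcal E_{i,k}$. Signal $k$ arises in just one other way.

- If $k<K$, it arises on $\mathcal E_{j,k+1}$. Since $q<1$, this contributes at most $\tau w_{k+1}/2=\tau\Delta w_k/18$.
- If $k=K$, it arises when $i$ leads in the first period. This contributes at most $\tau V_i/2\le\tau\Delta w_K/18$.

In both cases the contribution is less than $\tau\Delta w_k/16\le\Delta\pi_{i,k}/4$. So $\mathcal U_{i,k}(q)<\mathcal U_{i,k}(q')$, completing the induction.

Since $K\Delta\ge1/2$, the restriction on signal $K$ does not bind. A firm's draw is independent of the current reference prices and rival price, given its signal. We therefore have two conclusions.

(a) By (9), each firm's expected revenue in the block is at least $K\Delta\pi_{i,K}\ge\tau w_K/8$.

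(b) For $q\in G$ and $q'\in I$, the expected gain from replacing $q$ by $q'$ in the signal periods is
$$\sum_sF_{i,s}(q)\big(\mathcal U_{i,s}(q')-\mathcal U_{i,s}(q)\big).$$
This is at most $\Lambda\mu$ times the expected number of signal periods in which $i$ posts $q$.

### C.3 The price path and the algorithms

Concatenate blocks, constructing each from the state actually reached. Only finitely many states are reachable at each stage, so the choices raise no measurability issue. In block $m$ use a grid $G_m$ with spacing $\mu_m=\Theta(m^{-1/4})$, obtained by dyadic refinement so that the grids are nested.

Fix a firm and consider $M$ blocks. Cooling periods contribute nothing positive to swap regret. Let $\Xi_{q,q'}$ be the realized total gain from replacing $q$ by $q'$ in signal periods. The swap regret is at most

$$\sum_{q\in G_M}\max_{q'\in G_M}\Xi_{q,q'}+2M\Lambda\mu_M.$$

Split $\Xi_{q,q'}$ into the sum of its conditional means, block by block, and a martingale with bounded increments. By (b), the conditional means contribute at most $2\Lambda\sum_{m\le M}\mu_m=\mathcal O(M^{3/4})$ to the display. By Azuma's inequality, a union bound and Borel–Cantelli, almost surely all the martingales are $\mathcal O(\sqrt{M\log M})$.

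Since $|G_M|=\mathcal O(M^{1/4})$, swap regret is almost surely $\mathcal O(T^{3/4}\sqrt{\log T})$. By (a) and the martingale strong law, each firm's long-run average revenue in the original units is almost surely at least $\kappa a$, where

$$\kappa=\frac{\tau w_K}{8(N+2)(b+c)}.$$

Fix one deterministic path with both properties.

Each firm's algorithm posts its prices from this path as long as its observed shares agree with those on the path. A firm's price and share determine $z_i^t$, and hence its entire revenue function in that period. So, whatever the rival does, its regret before the first disagreement equals its regret on the path.

After a disagreement it runs the full-information algorithm of [17], which has expected swap regret $\mathcal O(k\sqrt{L\log k})$ with $k$ actions over $L$ periods. It uses epochs of doubling length $L$ and grids of $\lceil L^{1/4}\rceil$ prices. Its swap regret is then $o(T)$ against every rival. When the two algorithms face each other, no disagreement occurs. ∎

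## Appendix D. Proof of Theorem 5.3

### D.1 Upper bounds

Let $g^t(q)=\Pi_i^t(q)/\overline p\in[0,1]$. Let $\mathbb E_t$ condition on the past and on the rivals' current prices. Under $\mathbb E_t$, the function $g^t$ is fixed and $p^t\sim\mu^t$.

**Approximation.** We have $g^t(q)=q/\big(\overline p(1+e^{\beta_iq-z_i^t})\big)$. On the strip $|\operatorname{Im}q|\le\pi/(2\beta_i)$ this is analytic, and $|g^t(q)|\le|q|/\overline p$.

A function that is analytic and bounded by $B$ in the Bernstein ellipse of parameter $\varrho>1$ around an interval is, on that interval, within $2B\varrho^{-l}/(\varrho-1)$ of a polynomial of degree $l$ [25, Theorem 8.2]. Hence $g^t$ is uniformly within $\mathcal O(T^{-3})$ of a polynomial of degree less than $k$.

Since $\mu^t\ge\gamma\nu$, we have $|\psi(q)^\top(\Sigma^t)^{-1}\psi(q')|\le k/\gamma$ on the grid. So $|\eta\widehat G_j^t|\le1$. The linear map taking $g^t$ to $\mathbb E_t\hat g^t$ fixes polynomials of degree less than $k$, and has sup-norm at most $k/\gamma$. Therefore

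$$|\mathbb E_t\hat g^t(q)-g^t(q)|=\mathcal O(1/T).\tag{10}$$

**Regret against an expert.** Let $\tilde\mu^t$ be the law of $\phi_j^t(q)$ for independent $j\sim w^t$ and $q\sim\mu^t$. Stationarity says $\mu^t=(1-\gamma)\tilde\mu^t+\gamma\nu$. So $\tilde\mu^t\le2\mu^t$, and the two laws are within $\gamma$ in total variation. By (10),

$$\mathbb E_t\sum_jw_j^t\widehat G_j^t\le\mathbb E_tg^t(p^t)+\gamma+\mathcal O(1/T).$$

By Jensen's inequality,

$$\sum_jw_j^t(\widehat G_j^t)^2\le2\sum_q\mu^t(q)\hat g^t(q)^2\le2\psi(p^t)^\top(\Sigma^t)^{-1}\psi(p^t),$$

and the last expression has conditional mean $2k$. The standard exponential-weights inequality, valid because $|\eta\widehat G_j^t|\le1$, is

$$\sum_t\widehat G_j^t\le\sum_t\sum_lw_l^t\widehat G_l^t+\frac{\log J}\eta+\eta\sum_t\sum_lw_l^t(\widehat G_l^t)^2.$$

Taking expectations and using (10) again gives, for every expert $j$,

$$\mathbb E\sum_t\big[g^t(\phi_j^t(p^t))-g^t(p^t)\big]\le\frac{k\log J}\gamma+3\gamma T+\mathcal O(1)=\mathcal O(\sqrt T\log^{3/2}T).$$

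**Regret against a deviation.** Fix an elementary $\phi$. For large $T$, some expert $j$ has parameters within $1/T$ of those of $\phi$, and memory parameter within $1/T$ of $\alpha_i$. Subtracting the two reference updates gives

$$|\hat r_j^t-r_i^t|\le\overline p\Big(\alpha_i^{t-1}+\frac1{T(1-\alpha_i)}\Big).$$

Hence $|\phi_j^t(q)-\phi(q,r_i^t)|\le C(\alpha_i^{t-1}+1/T)$. As $g^t$ is uniformly Lipschitz, replacing the expert by $\phi$ changes the regret by $\mathcal O(1)$. This proves item 1. Item 2 follows from Theorem 5.1.

### D.2 Lower bound

Put $\epsilon=T^{-1/4}$. Form a second market by replacing $(a_1,b_1)$ with $(a_1+\epsilon p_1^{\star\star},\ b_1+\epsilon)$. This shifts $u_1$ by $-\epsilon(p_1-p_1^{\star\star})$.

Its SNE $\mathbf p^\epsilon$ tends to $\mathbf p^{\star\star}$ as $\epsilon\to0$, by boundedness and uniqueness, so it is feasible for large $T$. In the new market, the left side of (1) for firm 1 equals $1+\epsilon/\beta_1$ at $\mathbf p^{\star\star}$. It is uniformly Lipschitz in prices. So $\|\mathbf p^\epsilon-\mathbf p^{\star\star}\|_2\ge c_0\epsilon$ for some constant $c_0>0$.

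Shifting one logit utility by $s$ produces Kullback–Leibler divergence at most $s^2/8$, because the log-partition function has second derivative at most $1/4$. By the chain rule, the divergence between the laws of the full histories is at most $\epsilon^2\mathrm{Dist}_0(T)/8$. The subscripts $0$ and $\epsilon$ indicate the market.

If $\mathrm{Dist}_0(T)>\sqrt T$, we are done. Otherwise Pinsker's inequality bounds the total variation by $1/4$. Then, for each $t$,

$$\Pr\nolimits_0\big(\|\mathbf p^t-\mathbf p^{\star\star}\|_2\ge c_0\epsilon/2\big)+\Pr\nolimits_\epsilon\big(\|\mathbf p^t-\mathbf p^\epsilon\|_2\ge c_0\epsilon/2\big)\ge3/4.$$

Summing over $t$ gives $\mathrm{Dist}_0(T)+\mathrm{Dist}_\epsilon(T)\ge\frac3{16}c_0^2\sqrt T$. ∎

## Appendix E. Supporting lemmas

**Lemma E.1 (Logit best-response inequality).** *Let $A,B,P,Q>0$, with $A\ge B$. Let $D\ge0$ and $\theta\in[0,1]$ satisfy*

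$$\zeta(A)-\zeta(Q)=\zeta(P)-\zeta(B)=\theta(A-B),\qquad\zeta(A)-\zeta(P)=\zeta(Q)-\zeta(B)=D.$$

*Suppose $\delta=D+\log(P/Q)\ge0$, and put $S=\frac P{1+P}+\frac Q{1+Q}$. Then:*

*(i) if $Q\le1$, then $P\le Q$;*

*(ii) if $P\ge Q\ge1$, then $\delta\le SD$;*

*(iii) if $Q\le1$, then $(2-S)\delta\le D$.*

*Proof.* Since $\zeta$ is increasing, $P$ and $Q$ lie in $[B,A]$. Put $\xi=Q-B\ge0$ and $\omega=A-P\ge0$. Using $\theta\le1$, the hypotheses give

$$A\le Qe^\xi,\qquad B\ge Pe^{-\omega},\qquad\delta=\theta(A-B)+Q-P\le\xi+\omega.\tag{11}$$

(i) Here $\xi<Q\le1$. By (11),

$$\zeta(P)\le\log B+A\le\zeta(Q)+\log(1-\xi/Q)+Q(e^\xi-1)\le\zeta(Q)+\log(1-\xi)+e^\xi-1.$$

Comparing power series shows $e^\xi-1\le-\log(1-\xi)$. So $P\le Q$.

(ii) For $t\in[0,D]$, define $A_t,B_t$ by $\zeta(A_t)=\zeta(P)+t$ and $\zeta(B_t)=\zeta(Q)-t$. Then $A_t\ge B_t$, and

$$A_t'=\frac{A_t}{1+A_t},\qquad B_t'=-\frac{B_t}{1+B_t}.$$

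So $A_t+B_t$ is nondecreasing. Since $\zeta(A_t)+\zeta(B_t)$ is constant, $A_tB_t$ is nonincreasing. Using $PQ\ge1$,

$$A_t'-B_t'=1+\frac{A_tB_t-1}{1+A_t+B_t+A_tB_t}\le1+\frac{PQ-1}{1+A_t+B_t+PQ}\le1+\frac{PQ-1}{1+P+Q+PQ}=S.$$

Integrating over $[0,D]$ gives $\omega+\xi\le SD$. Now use (11).

(iii) By (i), $\varepsilon=Q-P\ge0$. We have $e^\xi\le\frac{2+\xi}{2-\xi}$, because $\xi<1$, and $e^{-\omega}\ge\frac{2-\omega}{2+\omega}$. With (11), these give

$$\xi\le\varepsilon+\frac{2P\omega}{2+\omega},\qquad\omega\le\varepsilon+\frac{2Q\xi}{2-\xi}.$$

Multiply the first inequality by $2+\omega$, the second by $2-\xi$, and add. The terms $\xi\omega$ cancel, leaving

$$(\xi+\omega)(2-P-Q)\le4(Q-P).$$

Also $D-\delta=\log(Q/P)\ge2(Q-P)/(P+Q)$. Therefore

$$\delta\,\frac{2-P-Q}{2(P+Q)}\le D-\delta.$$

Finally, $(1-P)(1-Q)\ge0$ gives both $1-PQ\le2-P-Q$ and $(1+P)(1+Q)\ge2(P+Q)$. Hence

$$1-S=\frac{1-PQ}{(1+P)(1+Q)}\le\frac{2-P-Q}{2(P+Q)}.$$

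So $(1-S)\delta\le D-\delta$, as required. ∎

**Lemma E.2 (Smoothing).** *For every nonnegative convex function $\chi$,*

$$\sum_{t\le T}\chi(y_i^t)\le\sum_{t\le T}\chi(x_i^t)+\frac{\chi(y_i^1)}{1-\alpha_i}.$$

*Proof.* Sum $\chi(y_i^{t+1})\le\alpha_i\chi(y_i^t)+(1-\alpha_i)\chi(x_i^t)$ over $t\le T$ and rearrange. ∎

**Lemma E.3 (Undercutting).** *Use the units of Appendix C. For every $\eta>0$ there is $\epsilon>0$, depending only on $\eta$ and $\theta$, with the following property. Let $a\ge1/\epsilon$ and $|y_1-y_2|\le\epsilon$. Let $F_1,F_2$ be finitely supported distributions on $I$, and let $V_i$ be the best expected revenue of firm $i$ against $F_j$. If every price in the support of $F_i$ earns at least $V_i-\epsilon$, for both $i$, then $V_i\le\eta$ and $F_i(x>\eta)\le\eta$ for both $i$.*

*Proof.* Take any sequence of such instances with $\epsilon\to0$. It suffices to show that both $V_i$ tend to zero and both prices tend to zero in probability.

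In each instance, label the firms so that the lowest utility among all support points belongs to firm 1. Let it occur at price $q$, with expected revenue $v\ge V_1-\epsilon$. At this price, firm 1's share $d$ is at most $1/2$ against every support point of $F_2$.

Cutting the price by $s=(\log3)/a$ changes the share to $3d/(1+2d)\ge3d/2$. If $q\ge6s$, the cut is feasible and $v+\epsilon\ge V_1\ge\frac54v$, so $v\le4\epsilon$. If $q<6s$, then $v<6s$. In either case $V_1\to0$.

Fix $h\in(0,1)$. At price $h/2$, firm 1's share tends to one uniformly over rival prices $x_2\ge h$. So $V_1\ge(h/2-o(1))\,F_2(x\ge h)$, and $x_2\to0$ in probability.

Prices are bounded, so $V_2\le\mathbb Ex_2+\epsilon\to0$. The preceding step with the firms exchanged gives $x_1\to0$ in probability. ∎

## Limitations

Consumers are loss-neutral and each firm sells one product. As in the definition of the SNE, regret holds the reference path fixed, so we do not model firms that plan for the future effects of their prices.

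Theorems 5.1 and 5.3 bound cumulative distance, with constants that depend on the market and are not explicit. They do not give last-iterate convergence of EWD. The number of experts in EWD is polynomial in $T$ but large.

The algorithms in Theorem 5.2 are built for the purpose, $\kappa$ is very small, and $a_0$ is large. That theorem shows that swap regret gives no general guarantee. It does not estimate overcharges in practice.
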